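\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\red}{\mathrm{r}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Weak containment and transversally amenable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB$ be a Fell bundle over a locally compact group $G$ and $H$ a closed subgroup. Ferraro proved that, when the normalizer of $H$ is open, the reduction $\cB_H$ has the weak containment property exactly when all representations of $\cB$ induced from $\cB_H$ are tempered. We obtain this conclusion, one representation at a time, whenever $L^2(G/H)$ has almost $H$-invariant vectors supported in arbitrarily small neighbourhoods of the base point. For this statement the condition is optimal: for every pair $(G,H)$ violating it we construct a bundle and a non-tempered representation of $\cB_H$ that induces a tempered one. If $G$ is second countable and $KH$ is open for some compact abelian normal subgroup $K$, the condition is also necessary for the weak containment property to pass from $\cB$ to $\cB_H$ for all $\cB$. In particular, this property need not pass to closed subgroups of inner amenable groups.
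\end{abstract}

\maketitle

\section{Introduction}

In the 1960s Hulanicki and Reiter proved that a locally compact group $G$ is amenable if and only if $C^*(G)=C^*_\red(G)$. This identity therefore passes to closed subgroups. Anantharaman-Delaroche asked in \cite[Question 9.2(b)]{AD} whether the corresponding identity for crossed products does too. Buss, Echterhoff and Willett \cite{BEW} answered in the negative with an action of $\mathrm{PSL}_2(\mathbb C)$ on the compact operators. Amenability of actions behaves better: it passes to all closed subgroups \cite{OS} (see \cite{BF} for amenability of Fell bundles).

We follow the terminology of \cite{FD,Fe}. Groups are locally compact and Hausdorff, $H\leqslant G$ denotes a closed subgroup, representations are non-degenerate and $\preceq$ is weak containment. The reduction to $H$ of a Fell bundle $\cB=\{B_t\}_{t\in G}$ is $\cB_H$. A representation $S$ of $\cB$ is \emph{tempered} if its integrated form $\tilde S$ factors through $C^*_\red(\cB)$. If all representations are tempered, $\cB$ has the \emph{weak containment property} (WCP). The same words apply to C*-dynamical systems through their semidirect product bundles.

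Ferraro \cite{Fe} showed that every representation $T$ of $\cB_H$ induces a representation $\Ind_H^\cB(T)$ of $\cB$, and he introduced the quotient $C^*_{H\uparrow\cB}(\cB)$ of $C^*(\cB)$ which is universal for these. His main result \cite[Theorem 5.8 and Corollary 5.9]{Fe} is that
\begin{align}
C^*_{H\uparrow\cB}(\cB)=C^*_\red(\cB)\ &\Longleftrightarrow\ C^*(\cB_H)=C^*_\red(\cB_H),\label{eq:iff}\\
C^*(\cB)=C^*_\red(\cB)\ &\Longrightarrow\ C^*(\cB_H)=C^*_\red(\cB_H),\label{eq:pass}
\end{align}
provided that the normalizer of $H$ is open. The hypothesis serves to obtain
\begin{equation}\label{eq:res}
T\preceq \Ind_H^\cB(T)|_{\cB_H}.
\end{equation}

For representations of groups, \eqref{eq:res} has been studied for a long time. Derighetti \cite{De} gave conditions ensuring it for the trivial representation. It holds for all $H$ if $G$ is a SIN group, by work of Cowling and Rodway \cite{CR}. Wiersma \cite{Wi} extended this to QSIN groups, that is, those for which $L^1(G)$ has a quasi-central bounded approximate identity. It can fail for lattices in simple Lie groups \cite{BV}. It is also known that non-tempered representations of subgroups of reductive groups may induce tempered ones \cite{BK,TIR}. These results suggest three questions about a pair $H\leqslant G$.
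\begin{enumerate}
\item When does \eqref{eq:res} hold for all $\cB$ and $T$?
\item When is it true, for all $\cB$ and $T$, that $T$ is tempered if and only if $\Ind_H^\cB(T)$ is? (The equivalence \eqref{eq:iff} is the case where $\tilde T$ is faithful.)
\item When do \eqref{eq:iff} and \eqref{eq:pass} hold for all $\cB$? Is it enough that $G$ be inner amenable?
\end{enumerate}

Our main result, Theorem \ref{thm:main}, answers the first two questions for all pairs: the answer to both is that $H$ be \emph{transversally amenable}. This condition is a localized form of the one considered by Derighetti. Section \ref{sec:ta} defines it, gives examples and shows that it implies \eqref{eq:res}, by adapting the idea of \cite{Wi} to bundles. Most of the work is in Section \ref{sec:converse}, where we build a counterexample to the statement in question (2) for every other pair.

Section \ref{sec:wcp} contains the main theorem and our answer to question (3), which is partial. Transversal amenability is always sufficient for \eqref{eq:iff} and \eqref{eq:pass}. We prove it is necessary when $G$ is second countable and has a compact abelian normal subgroup $K$ with $KH$ open, but we do not know whether it is necessary in general. We end with an elementary example in which $G$ is inner amenable and \eqref{eq:pass} fails.

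\section{Transversal amenability and induction}\label{sec:ta}

Fix $H\leqslant G$. Put $Y=G/H$, let $o\in Y$ be the coset $H$ and set $\delta=\Delta_H/\Delta_G$ on $H$. For a representation $\sigma$ of $H$ on $\cH$, we realize $\Ind_H^G(\sigma)$ by left translations on functions $\xi\colon G\to\cH$ with
\[
\xi(xh)=\delta(h)^{1/2}\sigma_h^{-1}\xi(x),\qquad \|\xi\|^2=\int_G b(x)\|\xi(x)\|^2\,dx .
\]
Here $b\geq0$ is a Bruhat function, so $\int_Hb(xh)\,dh=1$ for all $x$. Functions on $Y$ act on this space by multiplication. The trivial $\sigma$ gives the quasi-regular representation $\kappa$. We identify its space with $L^2(Y)$, for a quasi-invariant measure with continuous Radon--Nikodym cocycle.

Each $\theta\in C_c(G)^+$ defines an operator $R_\theta$ from $\cH$ to the induced space, and a change of variables gives its adjoint:
\begin{equation}\label{eq:R}
(R_\theta\eta)(x)=\int_H\delta(h)^{-1/2}\theta(xh)\sigma_h\eta\,dh,\qquad R_\theta^*\xi=\int_G\theta(x)\xi(x)\,dx .
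\end{equation}
Let $\theta^\flat\in L^2(Y)$ be $R_\theta1$ for the trivial $\sigma$. Then $\|R_\theta\|\leq\|\theta^\flat\|$ for every $\sigma$.

For positivity preserving operators on an $L^2$ space we write $P\leq_+P'$ if $P\xi\leq P'\xi$ for all $\xi\geq0$. This implies $\|P\|\leq\|P'\|$.

\begin{definition}
We say $H$ is \emph{transversally amenable} in $G$ if for every compact $C\subset H$, every $\varepsilon>0$ and every neighbourhood $V$ of $o$ there is a unit vector $\xi\in L^2(Y)$, vanishing off $V$, with $\|\kappa_h\xi-\xi\|<\varepsilon$ for all $h\in C$.
\end{definition}

By taking squares and square roots, it is equivalent to ask for absolutely continuous probability measures on $V$ that are almost $C$-invariant in total variation.

\begin{proposition}\label{prop:examples}
Each of the following conditions implies that $H$ is transversally amenable in $G$.
\begin{enumerate}
\item The normalizer of $H$ is open.
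\item $H$ is amenable.
\item $G$ is QSIN (for example SIN or amenable).
\item $G$ is a Lie group and the closure $H_1$ of the image of $H$ in $\mathrm{GL}(\mathfrak g/\mathfrak h)$ is amenable.
\end{enumerate}
For a discrete subgroup of a Lie group, the last condition is also necessary.
\end{proposition}
\begin{proof}
In case (1), $H$ fixes a neighbourhood of $o$ pointwise. In case (2), take a compactly supported, almost $C$-invariant probability measure on $H$ and convolve it with a density concentrated close enough to $o$. In case (3) there are probability densities on $G$, with supports shrinking to $e$, that are asymptotically conjugation invariant uniformly on compact sets \cite[Theorem 2.6]{St}. Push them forward to $Y$.

In case (4), averaging over $H_1$ gives a continuous, compactly supported probability density $u$ on $\mathfrak g/\mathfrak h$ that is almost invariant under the linear action of $C$. In a chart centred at $o$, the maps $x\mapsto r^{-1}h(rx)$ converge to this linear action as $r\to0$. The convergence is $C^1$ on bounded sets and uniform in $h\in C$. So the image of $u$ under $x\mapsto rx$ works for small $r$.

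Suppose finally that $H$ is discrete and transversally amenable. The map $x\mapsto\exp(x)H$ is $H$-equivariant and is a local diffeomorphism at $0$. Hence $\mathfrak g$ carries almost $H$-invariant absolutely continuous probability measures. So does $\mathfrak g^{\dim G}$, which up to a null set is $\mathrm{GL}(\mathfrak g)$ with the left translation action. We obtain a mean on the bounded uniformly continuous functions on $\mathrm{GL}(\mathfrak g)$ that is invariant under $H$, and so under $H_1$. Thus $H_1$ is amenable.
\end{proof}

For instance, let $G=\mathrm{SO}(3,1)\times\bF_2$ and let $H$ be the graph of a homomorphism $\bF_2\to\mathrm{SO}(3)$ with dense image. This pair satisfies (4) and none of the other conditions.

The failure of transversal amenability gives a local spectral gap. For a compactly supported symmetric probability measure $\nu$ on $H$ we put
\[
d(\nu)=\int\delta^{1/2}\,d\nu=\int\delta^{-1/2}\,d\nu\geq1 .
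\]
For such a measure, $\|1_V\kappa(\nu)\|=\|\kappa(\nu)1_V\|$.

\begin{lemma}\label{lem:gap}
Suppose $H$ is not transversally amenable and let $\varepsilon>0$. There are a compactly supported symmetric probability measure $\nu$ on $H$ and an open neighbourhood $V$ of $o$ such that $d(\nu)\|\kappa(\nu)1_V\|<\varepsilon$.
\end{lemma}
\begin{proof}
Let $C\ni e$ and $V_0$ witness the failure of the definition. Let $\beta$ be the normalized Haar measure of a compact neighbourhood of $e$ in $H$. Choose a compactly supported symmetric probability measure $\nu_1$ and a constant $c$ with $h\beta\leq c\nu_1$ for all $h\in C$. Choose an open $V_1\ni o$ with $(\supp\beta)V_1\subset V_0$.

We claim that $r:=\|\kappa(\nu_1)1_{V_1}\|<1$. Otherwise there are unit vectors $\xi_n$ vanishing off $V_1$ with
\[
\varepsilon_n:=\iint\|\kappa_s\xi_n-\kappa_t\xi_n\|^2\,d\nu_1(s)\,d\nu_1(t)=2-2\|\kappa(\nu_1)\xi_n\|^2\to0 .
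\]
The vectors $\eta_n=\kappa(\beta)\xi_n$ vanish off $V_0$. Both $2-2\|\eta_n\|^2$ and $\|\kappa_h\eta_n-\eta_n\|^2$, for $h\in C$, are at most $c^2\varepsilon_n$. This contradicts the choice of $C$ and $V_0$.

Compact subsets of $H$ fix $o$. So, given $n$, there is an open $V\ni o$ with $(\supp\nu_1)^jV\subset V_1$ for $0\leq j<n$, and then $\|\kappa(\nu_1^{*n})1_V\|\leq r^n$. The homomorphism $\log\delta$ has mean zero under $\nu_1$ and is bounded in absolute value by some $c_1>0$ on $\supp\nu_1$. By Chebyshev's inequality, the set $\{|\log\delta|\leq2c_1\sqrt n\}$ has $\nu_1^{*n}$-measure at least $1/2$. The normalized restriction $\nu$ of $\nu_1^{*n}$ to this set satisfies
\[
d(\nu)\|\kappa(\nu)1_V\|\leq2e^{c_1\sqrt n}r^n,
\]
which is less than $\varepsilon$ for large $n$.
\end{proof}

\subsection{Restricting an induced representation}

Let $T$ be a representation of $\cB_H$ on $\cH$ and put $S=\Ind_H^\cB(T)$. We recall from \cite[Section 2]{Fe} that the space of $S$ is spanned by vectors $f\otimes\xi$, with $f\in C_c(\cB)$ and $\xi\in\cH$, and that for $b\in B_h$
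\begin{equation}\label{eq:coef}
\langle S_b(f\otimes\xi),f\otimes\xi\rangle=\int_H\int_G\delta(s)^{-1/2}\langle T_{f(x)^*bf(h^{-1}xs)}\xi,\xi\rangle\,dx\,ds .
\end{equation}
Omitting $b$ and $h$ gives $\|f\otimes\xi\|^2$.

\begin{proposition}\label{prop:res}
If $H$ is transversally amenable, then $T\preceq S|_{\cB_H}$.
\end{proposition}
\begin{proof}
The vectors in the definition can be taken non-negative, continuous and compactly supported. If such a vector $\eta$ is supported in $Wo$, with $W\subset G$ open, then $\eta=\theta^\flat$ for some $\theta\in C_c(W)^+$. Indeed, take $\theta=\eta b_0$, where $b_0\in C_c(W)^+$ has integral $1$ over each coset in the support of $\eta$. So there is a net $\theta_i\in C_c(G)^+$, with supports shrinking to $e$ and $\|\theta_i^\flat\|=1$, such that
\[
c_i(h):=\langle\kappa_h\theta_i^\flat,\theta_i^\flat\rangle=\int_H\int_G\delta(s)^{-1/2}\theta_i(x)\theta_i(h^{-1}xs)\,dx\,ds\longrightarrow1
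\]
uniformly on compact subsets of $H$.

Fix $a\in B_e$, $\xi\in\cH$, $u\in C_c(\cB_H)$ and $f\in C_c(\cB)$ with $f(e)=a$. Put $\zeta_i=\theta_if\otimes\xi$. The function
\[
(h,x,z)\longmapsto\langle T_{f(x)^*u(h)f(z)}\xi,\xi\rangle
\]
is continuous on $\{(h,x,z)\in H\times G\times G: x^{-1}hz\in H\}$ and vanishes for $h\notin\supp u$. As $x,z\to e$ it therefore converges to $\langle T_{u(h)}T_a\xi,T_a\xi\rangle$, uniformly in $h$. By \eqref{eq:coef}, $\langle S_{u(h)}\zeta_i,\zeta_i\rangle$ is the integral of this function against a positive measure of mass $c_i(h)\leq1$, carried by the pairs with $x,z\in\supp\theta_i$. Hence
\[
\int_H\langle S_{u(h)}\zeta_i,\zeta_i\rangle\,dh\longrightarrow\langle\tilde T_uT_a\xi,T_a\xi\rangle .
\]
In the same way $\|\zeta_i\|\to\|T_a\xi\|$. The vectors $T_a\xi$ are dense in $\cH$, so replacing $u$ by $u^**u$ gives $\|\tilde T_u\|\leq\|\int_HS_{u(h)}\,dh\|$.
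\end{proof}

\section{Induction from the remaining subgroups}\label{sec:converse}

The plan is to find a free group $F$, a homomorphism $F\to G$ and a non-tempered covariant representation of $(C_0(Y),F)$ whose unitary part is tempered. A duality argument will then turn restriction to $F$ into induction from $H$. Non-temperedness will be detected by an operator on $L^2(Y)$, while temperedness will follow from a bound for an operator on $L^2(Y^2)$ near the diagonal. It is there that the local spectral gap acts.

\subsection{Two estimates}

For $n=1,2$, a function $\ell\in C_c(G\times Y^n)$ and a positive Radon measure $m$ on $G$, write
\[
[\ell,m]=\int_G\ell(g,\cdot)\,\kappa_g^{\otimes n}\,dm(g),\qquad[\ell]=[\ell,dg].
\]
Riemann sums of $[\ell]$ need not converge in norm, but for positive kernels the following substitute is available.

\begin{lemma}\label{lem:riemann}
If $\ell\in C_c(G\times Y^2)^+$ and $m_i\to dg$ vaguely, then
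\[
\limsup_i\|[\ell,m_i]+[\ell,m_i]^*\|\leq2\|[\ell]\| .
\]
\end{lemma}
\begin{proof}
Take $\phi\in C_c(G\times Y^2)^+$ equal to $1$ on a neighbourhood of $\supp\ell$. Let $\varepsilon>0$ and $\ell'=\ell+\varepsilon\phi$. For $\beta\in C_c(G)^+$ of integral $1$ put $B=(\kappa\otimes\kappa)(\beta)$. Then $[\ell,m_i]B=[\ell_i]$ and $B[\ell']=[\ell'']$, where
\[
\ell_i(g,z)=\int\ell(t,z)\beta(t^{-1}g)\,dm_i(t),\qquad\ell''(g,z)=\int\beta(t)\ell'(t^{-1}g,t^{-1}z)\,dt .
\]
The $\ell_i$ converge uniformly to the function $\ell_\infty$ given by the same formula with $dt$ in place of $dm_i(t)$. If $\beta$ is supported close enough to $e$, then $\phi=1$ on the support of every $\ell_i$, and both $\|\ell_\infty-\ell\|_\infty$ and $\|\ell''-\ell'\|_\infty$ are less than $\varepsilon/2$. Hence, eventually, $\ell_i\leq\ell''$ and so $[\ell,m_i]B\leq_+B[\ell']$.

The adjoints have the same form. Namely $[\ell,m_i]^*=[\ell^*,m_i^*]$, where $\ell^*(g,z)=\Delta_G(g)^{-1}\ell(g^{-1},g^{-1}z)$ and $dm_i^*(g)=\Delta_G(g)\,dm_i(g^{-1})\to dg$. We apply the argument to them too, with a common $\beta$, and add. For $P_i=[\ell,m_i]+[\ell,m_i]^*$ this gives, eventually, $P_iB\leq_+BP$. Here $P$ preserves positivity and $\|P\|\leq2\|[\ell]\|+c\varepsilon$, with $c$ independent of $\varepsilon$.

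Every $\zeta\in C_c(Y^2)$ satisfies $|\zeta|\leq B\zeta'$ for some $\zeta'\in C_c(Y^2)^+$. Thus, for all $n$,
\[
|\langle P_i^n\zeta,\zeta\rangle|\leq\langle BP^n\zeta',|\zeta|\rangle\leq\|P\|^n\|\zeta'\|\|\zeta\| .
\]
So the spectral measure of $\zeta$ for the self-adjoint operator $P_i$ lives on $[-\|P\|,\|P\|]$. By density, $\|P_i\|\leq\|P\|$.
\end{proof}

\begin{lemma}\label{lem:family}
Suppose $H$ is not transversally amenable. There are a finite set $I$, elements $g_t\in G$ and functions $f_t\in C_c(Y)$ with $0\leq f_t\leq1$ $(t\in I)$, and a unit vector $\xi_0\in L^2(Y)$, such that the operators $a_t=f_t\kappa_{g_t}$ and $Q=\sum_ta_t\otimes a_t$ satisfy
\begin{gather}
\|Q+Q^*\|<1,\label{eq:two}\\
\Big\langle\sum_tf_ta_t\xi_0,\xi_0\Big\rangle>\Big\|\sum_ta_ta_t^*\Big\|^{1/2}+\Big\|\sum_ta_t^*a_t\Big\|^{1/2}.\label{eq:one}
\end{gather}
\end{lemma}
\begin{proof}
Fix $\theta\in C_c(G)^+$ such that $\xi_0:=\theta^\flat$ is a unit vector, and put $c=\int_G\theta\cdot\sup_x\int_H\theta(xh)\,dh$. By Lemma \ref{lem:gap} we can choose $\nu$ and $V$ so that $D:=c\,d(\nu)$ satisfies
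\begin{equation}\label{eq:choice}
\|1_V\kappa(\nu)\|<1/(100D).
\end{equation}
Define $k\in C_c(G\times Y)^+$ by
\[
k(g,xH)=\int_H\int_H\delta(s)^{1/2}\theta(xh)\,\theta(g^{-1}xhs)\Delta_G(g^{-1}xhs)\,d\nu(s)\,dh .
\]
Integration in $g$ shows that $\int_Gk(g,xH)\,dg$ and $\int_Gk(g,gxH)\,dg$ both equal $d(\nu)\int_G\theta\cdot\int_H\theta(xh)\,dh$. Therefore
\begin{equation}\label{eq:rows}
\int_Gk(g,y)\,dg\leq D,\qquad\int_Gk(g,gy)\,dg\leq D\qquad(y\in Y).
\end{equation}
For every representation $\sigma$ of $H$ we have
\begin{equation}\label{eq:factor}
R_\theta\,\sigma(\nu)R_\theta^*=\int_Gk(g,\cdot)\Ind_H^G(\sigma)_g\,dg .
\end{equation}
To see this, expand the left side at $x$ by \eqref{eq:R}, use $\sigma_{hs}\xi(z)=\delta(hs)^{1/2}\xi(z(hs)^{-1})$ and substitute $z=g^{-1}xhs$. The trivial $\sigma$ gives $\langle[k]\xi_0,\xi_0\rangle=1$.

Now take $\sigma=\kappa|_H$. The unitary $(W\xi)(x)=\kappa_x\xi(x)$ identifies $\Ind_H^G(\sigma)$ with $\kappa\otimes\kappa$. It carries the operator \eqref{eq:factor} to
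\[
K_1=\int_G(k(g,\cdot)\otimes1)(\kappa_g\otimes\kappa_g)\,dg .
\]
The set $\Sigma=\{(uo,uy):u\in\supp\theta,\ y\notin V\}$ is closed in $Y^2$ and misses the diagonal. Let $E$ be an open, flip invariant neighbourhood of the diagonal that is disjoint from $\Sigma$. Since
\[
(WR_\theta\eta)(x)=\int_H\delta(h)^{-1/2}\theta(xh)\kappa_{xh}\eta\,dh,
\]
the vector $WR_\theta\eta$ is supported in $\Sigma$ whenever $\eta$ vanishes on $V$. Thus $1_EWR_\theta=1_EWR_\theta1_V$ and
\[
\|1_EK_1\|\leq\|1_V\kappa(\nu)\| .
\]
The same bound holds for the conjugate $K_2$ of $K_1$ by the flip.

Choose finitely many $p_j\in C_c(Y)^+$ with $\supp p_j\times\supp p_j\subset E$ and $\sum_jp_j=1$ on $(\supp\theta)o$. The functions $k_j(g,y)=p_j(y)k(g,y)$ add up to $k$, and
\[
\ell(g,y,y'):=\sum_j\sqrt{k_j(g,y)k_j(g,y')}\leq1_E(y,y')\,\frac{k(g,y)+k(g,y')}2 .
\]
Hence $[\ell]\leq_+\frac121_E(K_1+K_2)$, and \eqref{eq:choice} gives $\|[\ell]\|<1/(100D)$.

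Haar measure is a vague limit of finitely supported positive measures. Along such a net the integrals in \eqref{eq:rows} converge uniformly in $y$. Using Lemma \ref{lem:riemann}, we find a finitely supported $m$ such that, for all $y$,
\begin{gather*}
\int k(g,y)\,dm(g)\leq2D,\qquad\int k(g,gy)\,dm(g)\leq2D,\\
\langle[k,m]\xi_0,\xi_0\rangle>\tfrac12,\qquad\|[\ell,m]+[\ell,m]^*\|<1/(40D).
\end{gather*}
Let $I$ be the set of triples $t=(g,j,l)$ with $g\in\supp m$ and $1\leq l\leq N$. Put
\[
g_t=g,\qquad f_t=\big(36D\,m(\{g\})\,k_j(g,\cdot)/N\big)^{1/2},
\]
with $N$ so large that $f_t\leq1$ for all $t$. Then $Q=36D[\ell,m]$, which proves \eqref{eq:two}. Also $\sum_tf_ta_t=36D[k,m]$, so the left side of \eqref{eq:one} exceeds $18D$. Finally $a_ta_t^*=f_t^2$ and $a_t^*a_t=f_t(g_t\,\cdot)^2$, so the right side is at most $2\sqrt{72}\,D<17D$.
\end{proof}

\subsection{Representations of free groups}

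The dilation in the next proof is Bo\.zejko's operator valued version \cite{Bo} of Haagerup's positive definite functions \cite{Ha}.

\begin{proposition}\label{prop:free}
Suppose $H$ is not transversally amenable. There are a finitely generated free group $F$, a homomorphism $q\colon F\to G$ and a covariant representation $(\pi,U)$ of $(C_0(Y),F)$ such that $U$ is tempered and $(\pi,U)$ is not.
\end{proposition}
\begin{proof}
Take the data of Lemma \ref{lem:family}. Let $F$ be free on $I$ and $q(t)=g_t$. Set $a_{t^{-1}}=a_t^*$, and for $w\in F$ let $a_w$ be the product of these operators along the reduced word $w$.

Give the edge $\{v,vt\}$ of the Cayley tree ($v\in F$, $t\in I$) the weight $f_t(q(v)^{-1}y)\in[0,1]$. Let $\varphi_{v,w}(y)$ be the product of the weights along the geodesic from $v$ to $w$. By induction on the length of the geodesic,
\[
a_{v^{-1}w}=\kappa_{q(v)}^{-1}\,\varphi_{v,w}\,\kappa_{q(w)} .
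\]
For fixed $y$, keep each edge independently with probability equal to its weight. Then $\varphi_{v,w}(y)$ is the probability that $v$ and $w$ are connected, so it is a positive definite kernel on $F$. Consequently
\[
\langle w\otimes\xi,v\otimes\eta\rangle:=\langle a_{v^{-1}w}\xi,\eta\rangle=\int_Y\varphi_{v,w}\,(\kappa_{q(w)}\xi)\,\overline{(\kappa_{q(v)}\eta)}
\]
is a positive semidefinite form on $\mathbb CF\odot L^2(Y)$. On the associated Hilbert space, the formulas
\[
U_v(w\otimes\xi)=vw\otimes\xi,\qquad\pi(f)(w\otimes\xi)=w\otimes f(q(w)\,\cdot)\xi
\]
define a covariant representation. (In the integral above, $\pi(f)$ multiplies the integrand by $f$.)

Let $\xi\in L^2(Y)$ and $\zeta=|\xi|\otimes|\xi|$. All the $a_w$ preserve positivity, so we may bound a sum over reduced words by the sum over all words. By \eqref{eq:two},
\[
\sum_{w\in F}|\langle U_w(e\otimes\xi),e\otimes\xi\rangle|^2\leq\sum_{w\in F}\langle(a_w\otimes a_w)\zeta,\zeta\rangle\leq\sum_{n\geq0}\langle(Q+Q^*)^n\zeta,\zeta\rangle<\infty .
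\]
The vectors $e\otimes\xi$ generate the space under $U$ and have square summable coefficients. So $U$ is tempered.

Consider $x=\sum_tf_tu_t\in C_0(Y)\rtimes F$. By Fell's absorption principle, its reduced norm is $\|\sum_ta_t\otimes\lambda^F_t\|$. Write $\lambda^F_t=e_t\lambda^F_t+\lambda^F_te_{t^{-1}}$, where $e_s$ is the projection onto the reduced words beginning with $s$. These projections are mutually orthogonal, so the reduced norm of $x$ is at most the right side of \eqref{eq:one}. (This is the estimate of Haagerup and Pisier \cite{HP}.) But $\langle(\pi\rtimes U)(x)(e\otimes\xi_0),e\otimes\xi_0\rangle$ is the left side of \eqref{eq:one}. So $(\pi,U)$ is not tempered.
\end{proof}

We use Green's imprimitivity theorem \cite{Gr} and its reduced version \cite{QS} in the following form. Let $A$ be a $G$-C*-algebra. Every covariant representation $\Pi$ of $(A\otimes C_0(Y),G)$ is the system of imprimitivity induced by a covariant representation $T$ of $(A,H)$. The restriction of $\Pi$ to $(A,G)$ is the representation induced by $T$, and $\Pi$ is tempered if and only if $T$ is.

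\begin{theorem}\label{thm:converse}
If $H$ is not transversally amenable in $G$, there are a $G$-C*-algebra $A$ and a non-tempered covariant representation of $(A,H)$ that induces a tempered representation of $(A,G)$.
\end{theorem}
\begin{proof}
Take $F$, $q$ and $(\pi,U)$ from Proposition \ref{prop:free}. Let $F\times G$ act on $G$ and on $G\times Y$ by
\[
(w,g)x=q(w)xg^{-1},\qquad(w,g)(x,y)=(q(w)xg^{-1},gy).
\]
Put $A=C_0(G)\rtimes_\red F$, with the resulting action of $G$. Then
\[
A\rtimes_\red G=C_0(G)\rtimes_\red(F\times G),\qquad(A\otimes C_0(Y))\rtimes_\red G=C_0(G\times Y)\rtimes_\red(F\times G).
\]

In the coordinates $(x,xy)$, the group $G$ moves only the first variable and $F$ acts diagonally. So $C_0(G\times Y)\rtimes G=\cK(L^2(G))\otimes C_0(Y)$, and $F$ acts on the first factor by $\mathrm{Ad}\,\lambda^G_{q(w)}$. Untwisting this inner action gives
\begin{align}
C_0(G\times Y)\rtimes(F\times G)&\cong\cK(L^2(G))\otimes(C_0(Y)\rtimes F),\label{eq:iso1}\\
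C_0(G)\rtimes(F\times G)&\cong\cK(L^2(G))\otimes C^*(F).\label{eq:iso2}
\end{align}
Both isomorphisms descend to the reduced crossed products.

Let $\Pi$ be the representation $\mathrm{id}\otimes(\pi\rtimes U)$ of \eqref{eq:iso1}. It lets $C_0(G)$ act by multiplication, $G$ by right translation and $w\in F$ by $\lambda^G_{q(w)}\otimes U_w$. So the representation it determines on \eqref{eq:iso2} is $\mathrm{id}\otimes\tilde U$. Since $U$ is tempered, this one factors through $A\rtimes_\red G$. In particular the representation of $C_0(G)\rtimes F$ factors through $A$, and $\Pi$ is a covariant representation of $(A\otimes C_0(Y),G)$ with tempered restriction to $(A,G)$. On the other hand $\Pi$ is not tempered, because $(\pi,U)$ is not. The representation $T$ given by Green's theorem is the one we want.
\end{proof}

\section{Passing weak containment to subgroups}\label{sec:wcp}

Induction and restriction preserve weak containment, and induction can be done in stages \cite[XI 12.4, VIII 21.20, XI 12.15]{FD}. The tempered representations are those weakly contained in one induced from the unit fibre, so induction preserves temperedness. They are also those weakly contained in one of the form $S\otimes\lambda^G$ \cite[Theorem 2.14]{EN}. Since $\lambda^G|_H$ is weakly equivalent to $\lambda^H$ for every $H\leqslant G$ \cite{He}, restriction preserves temperedness as well.

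\begin{theorem}\label{thm:main}
For a closed subgroup $H$ of a locally compact group $G$ the following are equivalent. In the last three statements, $\cB$ ranges over all Fell bundles over $G$ and $T$ over all representations of $\cB_H$.
\begin{enumerate}
\item $H$ is transversally amenable in $G$.
\item $T\preceq\Ind_H^\cB(T)|_{\cB_H}$.
\item $T\preceq S|_{\cB_H}$ for some representation $S$ of $\cB$; that is, the canonical map $C^*(\cB_H)\to M(C^*(\cB))$ is faithful.
\item $T$ is tempered if and only if $\Ind_H^\cB(T)$ is tempered.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:res} is (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. The remarks preceding the theorem give (2)$\Rightarrow$(4). Theorem \ref{thm:converse}, applied to the semidirect product bundle, gives (4)$\Rightarrow$(1).

Suppose (3) holds and (1) fails. By Lemma \ref{lem:gap} there are $\nu$ and $V$ with $\|\kappa(\nu)1_V\|<1$. Take $f\in C_c(Y)$ with $0\leq f\leq1_V$ and $f(o)=1$. Let $T$ be the covariant representation of $(C_0(Y),H)$ formed by evaluation at $o$ and the trivial representation of $H$. It sends the multiplier $\int u_hf\,d\nu(h)$ of $C_0(Y)\rtimes H$ to $1$. By Mackey's imprimitivity theorem, any covariant representation of $(C_0(Y),G)$ sends this multiplier to $\Ind_H^G(\sigma)(\nu)f$ for some $\sigma$. Passing from $\xi$ to $x\mapsto\|\xi(x)\|$, we get $\|\Ind_H^G(\sigma)(\nu)f\|\leq\|\kappa(\nu)f\|<1$. This contradicts (3).
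\end{proof}

We can now extend the whole of \cite[Theorem 5.8 and Corollary 5.9]{Fe}. As there, $C^*_{H\uparrow G}(\cB)$ is the quotient of $C^*(\cB)$ that is universal for the representations $S\otimes\Ind_H^G(\sigma)$.

\begin{corollary}\label{cor:wcp}
Let $H$ be transversally amenable in $G$ (for example, any closed subgroup of a QSIN group) and let $\cB$ be a Fell bundle over $G$. Then $C^*_{H\uparrow\cB}(\cB)=C^*_\red(\cB)$ if and only if $C^*(\cB_H)=C^*_\red(\cB_H)$. Both identities hold if $C^*_{H\uparrow G}(\cB)=C^*_\red(\cB)$, and in particular if $\cB$ has the WCP.
\end{corollary}
\begin{proof}
The first identity says that every $\Ind_H^\cB(T)$ is tempered, so the equivalence follows from Theorem \ref{thm:main}(4). Given $T$, put $S=\Ind_H^\cB(T)$. Then $S\preceq\Ind_H^\cB(S|_{\cB_H})$ by Theorem \ref{thm:main}(2). The absorption principle \cite[Theorem 4.1]{Fe} gives $\Ind_H^\cB(S|_{\cB_H})\preceq S\otimes\kappa$. Hence $\tilde S$ factors through $C^*_{H\uparrow G}(\cB)$, which proves the last claim.
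\end{proof}

\subsection{Compact abelian normal subgroups}

To contradict \eqref{eq:iff} itself one must control all representations of a bundle at once. We can do so in the following situation.

\begin{theorem}\label{thm:compact}
Let $G$ be second countable and $H\leqslant G$. Suppose $G$ has a compact abelian normal subgroup $K$ such that $KH$ is open. The following are equivalent.
\begin{enumerate}
\item $H$ is transversally amenable in $G$.
\item \eqref{eq:iff} holds for every Fell bundle over $G$.
\item \eqref{eq:pass} holds for every Fell bundle over $G$.
\end{enumerate}
\end{theorem}

By Corollary \ref{cor:wcp}, (1) implies (2), and (2) clearly implies (3). For (3)$\Rightarrow$(1) we may assume $G=KH$. Indeed, $KH/H$ is a neighbourhood of $o$, and extending a bundle over $KH$ by zero fibres changes neither its C*-algebras nor its reduction to $H$.

Put $K_0=K\cap H$, which is normal in $G$, and $\bar H=H/K_0$. Then $Y=K/K_0$ and $G/K_0=Y\rtimes\bar H$. Let $\Lambda\subset\hat K$ be the annihilator of $K_0$. The group $L=\Lambda\rtimes\bar H$ acts on the countable discrete set $\hat K$ by $(\gamma,h)\chi=\gamma\cdot h\chi$. The theorem follows from the next two lemmas.

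\begin{lemma}\label{lem:dual}
Let $X$ be a locally compact Hausdorff $L$-space such that $L$ acts properly on $X\times\hat K$ and $(C_0(X),L)$ fails the WCP. Let $G$ act on $A=C_0(X)\rtimes\Lambda$ through $Y\rtimes\bar H$, with $Y=\hat\Lambda$ acting by the dual action and $\bar H$ in the natural way. Then $(A,G)$ has the WCP and $(A,H)$ does not.
\end{lemma}
\begin{proof}
We have $A\rtimes\bar H=C_0(X)\rtimes L$, and this algebra is the direct summand of $A\rtimes H$ cut out by the central projection $\int_{K_0}u_k\,dk$. The same is true of the reduced crossed products. So $(A,H)$ fails the WCP.

Let $(\pi,U)$ be a covariant representation of $(A,G)$, and write $U_k=\sum_{\chi\in\hat K}\chi(k)P_\chi$ for $k\in K$. The projections $P_\chi$ commute with $\pi(C_0(X))$, and together they give a representation of $C_0(X\times\hat K)$ that commutes with $U(K)$. Moreover
\[
\pi(u_\gamma)P_\chi\pi(u_\gamma)^*=P_{\gamma\chi},\qquad U_hP_\chi U_h^*=P_{h\chi}\qquad(\gamma\in\Lambda,\ h\in H),
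\]
so these unitaries implement the diagonal action of $L$.

Put $W=\Lambda\backslash(X\times\hat K)$. Since $C_0(W)\subset M(C_0(X\times\hat K))$, we obtain a representation of $C_0(W)$ that commutes with $\pi(A)$. It is covariant for the action of $G$ on $W$ through $G/K=\bar H$, and this action is proper. Hence $(A\otimes C_0(W),G)$ has the WCP \cite[Theorem 5.3]{AD}. As $(\pi,U)$ extends to this system, it is tempered.
\end{proof}

The space $X$ comes from a random walk indexed by a tree, in the sense of Benjamini and Peres \cite{BP}.

\begin{lemma}
If $H$ is not transversally amenable, there is a space $X$ as in Lemma \ref{lem:dual}.
\end{lemma}
\begin{proof}
Let $\sigma$ be the permutation representation of $L$ on $\ell^2(\hat K)=L^2(K)$. On $L^2(K)$, the group $\Lambda$ acts by multiplication and $\bar H$ by automorphisms of $K$. Choose $\nu$ and $V$ with $\|\kappa(\nu)1_V\|\leq1/4$. Choose a finitely supported probability measure $\beta$ on $\Lambda$ such that $\hat\beta=\sum_\gamma\beta(\gamma)\gamma\in C(Y)$ satisfies $|\hat\beta|\leq1/4$ off $V$. For this it suffices to truncate and normalize the Fourier series of a non-zero continuous positive definite function supported in $V$. Regard $\nu$ as a measure on $\bar H$ and put $\mu_0=\nu*\beta$. Taking $L^2$ norms over the cosets of $K_0$ gives
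\[
\|\sigma(\mu_0)\|\leq\big\|\kappa(\nu)|\hat\beta|\big\|\leq1/2 .
\]
So $\mu=\mu_0^**\mu_0$ is a compactly supported symmetric probability measure on $L$ with $\|\sigma(\mu)\|\leq1/4$.

Let $F=\bF_2$. Let $\Omega$ be the compact space of maps $\omega\colon F\to L$ with $\omega(e)=e$ whose increments $\omega(v)^{-1}\omega(w)$ along the edges of the Cayley tree lie in $\supp\mu$. Let $\bP$ be the measure under which these increments are independent with law $\mu$. It is invariant under the action $(v^{-1}\cdot\omega)(w)=\omega(v)^{-1}\omega(vw)$ of $F$. For $\chi,\chi'\in\hat K$,
\[
\sum_{w\in F}\bP\big(\omega(w)\chi=\chi'\big)\leq\sum_{w\in F}\|\sigma(\mu)\|^{|w|}\leq\sum_{w\in F}4^{-|w|}<\infty .
\]
As $\hat K$ is countable, we can choose finite sets $F_{\chi,\chi'}\subset F$ so large that the closed set
\[
\Omega_0=\{\omega:\ \omega(w)\chi\neq\chi'\text{ for all }\chi,\chi'\in\hat K\text{ and }w\notin F_{\chi,\chi'}\}
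\]
has positive measure.

Let $\Omega'\subset\Omega\times2^F$ consist of the pairs $(\omega,J)$ with $J\neq\emptyset$ and $v^{-1}\cdot\omega\in\Omega_0$ for all $v\in J$. With the diagonal action this is a locally compact $F$-space, covered by the translates of the compact open set $O=\{(\omega,J)\in\Omega':e\in J\}$. The equivariant Borel map $\omega\mapsto(\omega,\{v:v^{-1}\cdot\omega\in\Omega_0\})$ carries $\bP|_{F\cdot\Omega_0}$ to a non-zero finite invariant measure on $\Omega'$. Its Koopman representation has an invariant vector and $F$ is not amenable. So $(C_0(\Omega'),F)$ fails the WCP.

On $Z=L\times\Omega'$, let $L$ act by left translation and $F$ by the commuting action
\[
v^{-1}(l,\omega,J)=(l\omega(v),v^{-1}\cdot\omega,v^{-1}J).
\]
On $Z\times\hat K$, let $L$ act diagonally and let $F$ act on $Z$ only. The action of $L$ is proper, with quotient $\Omega'\times\hat K$. On this quotient,
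\[
v^{-1}(\omega,J,\chi')=(v^{-1}\cdot\omega,v^{-1}J,\omega(v)^{-1}\chi').
\]
If $v^{-1}(O\times\{\chi'\})$ meets $O\times\{\chi\}$, then $\omega(v)\chi=\chi'$ for some $\omega\in\Omega_0$, and so $v\in F_{\chi,\chi'}$. Hence $F$ acts properly on the quotient, and $L\times F$ acts properly on $Z\times\hat K$. It follows that $F$ acts properly on $Z$, and freely since it is torsion free. It also follows that $L$ acts properly on $X\times\hat K$, where $X=F\backslash Z$.

Finally, the actions of $L$ and $F$ on $Z$ are free, proper and commuting. The symmetric imprimitivity theorem \cite{Ri} gives a Morita equivalence between $C_0(X)\rtimes L$ and $C_0(\Omega')\rtimes F$, and this equivalence matches the kernels of the regular representations \cite{QS,aHR}. So $(C_0(X),L)$ fails the WCP.
\end{proof}

\subsection{An example}

In the simplest case the random walk can be replaced by the usual cocycle of a tree. Let $\Lambda$ be the group of finite sets of edges of the Cayley tree of $\bF_2$, with symmetric difference as addition. Put
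\[
K=\hat\Lambda,\qquad G=K\rtimes\bF_2,\qquad H=\bF_2 .
\]
Let $L=\Lambda\rtimes\bF_2$ act on $X=\Lambda$ by $(\gamma,w)x=\gamma+wx+[e,w]$, where $[e,w]$ is the geodesic from $e$ to $w$.

If $(\gamma,w)$ fixes $(x,\chi)\in X\times\Lambda$, then $[e,w]=(x+\chi)+w(x+\chi)$. This bounds $|w|$, and $w$ determines $\gamma$. So $L$ acts properly on $X\times\Lambda$. Here $A=c_0(X)\rtimes\Lambda=\cK(\ell^2\Lambda)$, and $H$ acts on $A$ through a unitary representation on $\ell^2\Lambda$. Therefore $A\rtimes H\cong A\otimes C^*(\bF_2)$ and $(A,H)$ fails the WCP, whereas $(A,G)$ has it by Lemma \ref{lem:dual}. The group $G$ is inner amenable, because $K$ is a compact open normal subgroup. So QSIN cannot be weakened to inner amenable in Corollary \ref{cor:wcp}.

In this example $A\rtimes G\cong c_0(X\times\Lambda)\rtimes L$ is of type I, hence nuclear. The action is not amenable, since amenability passes to $H$ and implies the WCP \cite{OS,BEW}. This conflicts with the statement, quoted in \cite[Section 3.3]{Fe} from \cite{MP}, that for inner amenable groups nuclearity of the reduced crossed product implies amenability of the action.

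We do not know whether Theorem \ref{thm:compact} holds without the subgroup $K$. A test case is $\mathrm{SL}_2(\mathbb Z)\leqslant\mathrm{SL}_2(\mathbb R)$. By Proposition \ref{prop:examples} all four statements of Theorem \ref{thm:main} fail for this pair, but we have not found a bundle for which \eqref{eq:pass} fails.

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, Amenability and exactness for dynamical systems and their C*-algebras, \emph{Trans. Amer. Math. Soc.} 354 (2002), 4153--4178.

\bibitem{BV} M. B. Bekka and A. Valette, Lattices in semi-simple Lie groups, and multipliers of group C*-algebras, \emph{Ast\'erisque} 232 (1995).

\bibitem{BP} I. Benjamini and Y. Peres, Markov chains indexed by trees, \emph{Ann. Probab.} 22 (1994), 219--243.

\bibitem{BK} Y. Benoist and T. Kobayashi, Temperedness of reductive homogeneous spaces, arXiv:1211.1203.

\bibitem{Bo} M. Bo\.zejko, Positive-definite kernels, length functions on groups and a noncommutative von Neumann inequality, \emph{Studia Math.} 95 (1989), 107--118.

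\bibitem{BEW} A. Buss, S. Echterhoff and R. Willett, Amenability and weak containment for actions of locally compact groups on C*-algebras, arXiv:2003.03469.

\bibitem{BF} A. Buss and D. Ferraro, Characterizations of amenability for noncommutative dynamical systems and Fell bundles, arXiv:2510.15581.

\bibitem{CR} M. Cowling and P. Rodway, Restrictions of certain function spaces to closed subgroups of locally compact groups, \emph{Pacific J. Math.} 80 (1979), 91--104.

\bibitem{De} A. Derighetti, Some remarks on $L^1(G)$, \emph{Math. Z.} 164 (1978), 189--194.

\bibitem{EN} R. Exel and C.-K. Ng, Approximation property of C*-algebraic bundles, \emph{Math. Proc. Cambridge Philos. Soc.} 132 (2002), 509--522.

\bibitem{FD} J. M. G. Fell and R. S. Doran, \emph{Representations of *-algebras, locally compact groups, and Banach *-algebraic bundles}, Academic Press, 1988.

\bibitem{Fe} D. Ferraro, Cross-sectional C*-algebras associated to subgroups, arXiv:2312.02370.

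\bibitem{Gr} P. Green, The local structure of twisted covariance algebras, \emph{Acta Math.} 140 (1978), 191--250.

\bibitem{Ha} U. Haagerup, An example of a non nuclear C*-algebra, which has the metric approximation property, \emph{Invent. Math.} 50 (1979), 279--293.

\bibitem{HP} U. Haagerup and G. Pisier, Bounded linear operators between C*-algebras, \emph{Duke Math. J.} 71 (1993), 889--925.

\bibitem{He} C. Herz, Harmonic synthesis for subgroups, \emph{Ann. Inst. Fourier} 23 (1973), 91--123.

\bibitem{aHR} A. an Huef and I. Raeburn, Regularity of induced representations and a theorem of Quigg and Spielberg, \emph{Math. Proc. Cambridge Philos. Soc.} 133 (2002), 249--259.

\bibitem{MP} A. McKee and R. Pourshahami, Amenable and inner amenable actions and approximation properties for crossed products by locally compact groups, arXiv:2012.14455.

\bibitem{OS} N. Ozawa and Y. Suzuki, On characterizations of amenable C*-dynamical systems and new examples, \emph{Selecta Math.} 27 (2021), article 92.

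\bibitem{QS} J. Quigg and J. Spielberg, Regularity and hyporegularity in C*-dynamical systems, \emph{Houston J. Math.} 18 (1992), 139--152.

\bibitem{Ri} M. A. Rieffel, Applications of strong Morita equivalence to transformation group C*-algebras, \emph{Proc. Sympos. Pure Math.} 38, Part 1 (1982), 299--310.

\bibitem{St} R. Stokke, Quasi-central bounded approximate identities in group algebras of locally compact groups, \emph{Illinois J. Math.} 48 (2004), 151--170.

\bibitem{TIR} \emph{Tempered induced representations}, preprint, arXiv:2612.40494.

\bibitem{Wi} M. Wiersma, Weak containment by restrictions of induced representations, arXiv:1705.06279.

\end{thebibliography}
\end{document}
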